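\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Hyperbolic knots with odd natural framing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every integer is the natural framing of infinitely many hyperbolic knots. This settles the existence of atoroidal knots with odd natural framing, which was left open by Greene and Wiest.
\end{abstract}
\maketitle

An oriented knot $K\subset S^{3}$ bounds singular discs whose interiors cross $K$ transversely at finitely many points. Following \cite{gw}, we call them {\em compressing discs}, and call the points {\em holes}. A compressing disc has {\em type} $(p,q)$ if it has $p$ positive and $q$ negative holes. Types are compared coordinatewise. The {\em framing function} and the {\em natural framing} of Greene and Wiest are
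\[ n_{K}(k)=\min\{p+q \mid K \textrm{ has a compressing disc of type } (p,q),\ p-q=k\} \]
and
\[ \nu(K)=\lim_{k\to\infty}\frac{n_{K}(-k)-n_{K}(k)}{2}. \]
Let $a(K)$ be the least number of negative holes of a compressing disc, and $b(K)$ the least number of positive holes. A hole of either sign can be added by twisting the disc around $K$. Hence
\[ n_{K}(k)=k+2a(K),\quad n_{K}(-k)=k+2b(K)\quad (k\gg0), \]
and $\nu(K)=b(K)-a(K)$.

Like the signature, $\nu$ is additive and changes sign under mirror reflection. Greene and Wiest found it to be even for torus knots and for the other simple knots they could treat. They constructed a satellite knot with $\nu=1$, and remarked that they knew no atoroidal knot with odd natural framing \cite[Section 3]{gw}. We prove that such knots exist.

\begin{theorem}
\label{theorem:main}
\begin{enumerate}
\item[(i)] For all integers $a,b\geq2$, there are infinitely many hyperbolic knots $K$ with $a(K)=a$ and $b(K)=b$.
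\item[(ii)] For every integer $\nu$ and every even integer $\sigma$, there are infinitely many hyperbolic knots with natural framing $\nu$ and signature $\sigma$.
\end{enumerate}
\end{theorem}

The proof determines the whole framing function of these knots. For instance, infinitely many hyperbolic knots satisfy $n_{K}(k)=\min\{6+|k|,\,8+|k-4|\}$, and so have $\nu(K)=1$.

The lower bound for the example in \cite{gw} is obtained by cutting a disc along an essential torus. We will take a connected sum of similar satellites and put optimal discs for it in one handlebody. We then remove all the tori by changing the embedding of the handlebody, using Kawauchi's imitations \cite{ka}.

We begin with a criterion for moving a compressing disc into a companion solid torus. The innermost circle argument is that of \cite[Lemma 3.3]{gw}. To count the circles we close up a planar surface and apply Gabai's theorem on singular surfaces, a device used by Ito \cite{it} to prove $n_{K}(0)\geq2g(K)$.

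\begin{proposition}
\label{prop:confine}
Let $V\subset S^{3}$ be a solid torus whose core has genus $g\geq1$. Let $K\subset V$ be a knot which is null-homologous in $V$ and lies in no ball in $V$. If $K$ has a compressing disc of type $(p,q)$ with $\min\{p,q\}<g$, then it has one of type at most $(p,q)$ contained in $V$.
\end{proposition}

\begin{proof}
Let $E$ be the exterior of $V$ and let $T=\partial V$. Among the compressing discs of type at most $(p,q)$ which are transverse to $T$, take $D$ with the fewest circles in $D^{-1}(T)$. These circles cut $D^{2}$ into pieces. No circle is null-homotopic in $T$, for otherwise we could replace the subdisc it bounds by a disc in $T$ and push that off $T$. Call a circle {\em meridional} if it represents a power of the meridian of $V$.

Since $T$ is incompressible in $E$, an innermost circle bounds a piece in $V$. This piece has a hole, since $T$ is incompressible in $V-K$. Its algebraic intersection with $K$ is zero, since $K$ is null-homologous in $V$. Thus every circle surrounds holes of both signs.

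Suppose that some circle is not meridional, and let $\delta$ be innermost among such circles. Let $X$ be the piece just inside $\delta$. Its other boundary circles $\gamma_{1},\ldots,\gamma_{r}$ are meridional. As $\delta$ is essential in $V$, the piece $X$ lies in $E$. The class of $\partial X$ in $H_{1}(T)$ vanishes in $H_{1}(E)$, so it is $n$ times the longitude, and $n\neq0$ by the choice of $\delta$.

Because $\pi_{1}(T)$ is abelian, there is a singular planar surface in $T$ bounded by $-\partial X$ and one more curve. Gluing it to $X$ gives a singular surface in $E$ of genus $r$ with one boundary component. This surface represents $n$ times the generator of $H_{2}(E,T)$. The singular Thurston norm equals the Thurston norm \cite[Corollary 6.18]{ga}, so
\[ |n|(2g-1)\leq\max\{0,2r-1\}. \]
Hence $r\geq g$. The $\gamma_{i}$ bound disjoint subdiscs, so $D$ has at least $g$ holes of each sign, contrary to the hypothesis.

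Therefore all circles are meridional. If a piece $X$ lies in $E$, then $\partial X$ is null-homologous in $T$, because the meridian generates $H_{1}(E)$. We can then replace $X$ by a planar surface in $T$ and push it into $V$, which reduces the number of circles. So $D$ lies in $V$.
\end{proof}

Next we describe two oriented links $L=A\cup B$, each with an arc $\tau$ from $A$ to $B$ and with some discs. For a disc bounded by a component of $L$, the type counts the holes on both components.

{\em The link $H$.} This is the positive Hopf link. Its components bound round discs $D_{A}$ and $D_{B}$ of type $(1,0)$, which meet in a clasp. Let $\tau$ be an arc parallel to the clasp and missing the interiors of both discs.

{\em The link $O$.} This is modelled on \cite[Section 2, Example (3)]{gw}. Let $Z=S^{1}\times[-1,1]$ be a vertical cylinder in $\R^{3}$, and let $\Delta_{\pm}$ be the horizontal discs bounded by $S^{1}\times\{\pm1\}$. Plumb a Hopf band to the outside of $Z$ along a vertical segment. At a second place, give $Z$ a full twist by a crossing change between its boundary circles along a vertical segment. Let $F$ be the resulting surface and let $A=\partial F$. We choose the twists so that the two crossings of $A$ in the Hopf band are positive and the two in $Z$ are negative. Then $A$ is the figure-eight knot. Let $B$ be a small circle in a vertical plane, going around $Z$ at a third place. There are three discs.
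\begin{itemize}
\item The flat disc $D_{B}$ bounded by $B$ has type $(1,1)$, with both holes on $A$.
\item The knot $A$ is a twisted double of the core of $Z$. Its clasp disc $D_{+}$ agrees with $F$ away from the Hopf band, misses $B$, and has type $(2,0)$. A loop running once along $D_{+}$ and through the clasp links $B$ once.
\item The discs $\Delta_{\pm}$ and the band added in the plumbing form a disc $D_{-}$ bounded by $A$. The crossing change gives it one negative clasp, and $B$ crosses $\Delta_{+}$ and $\Delta_{-}$ with opposite signs. So $D_{-}$ has type $(1,3)$.
\end{itemize}
Let $\tau$ be the vertical segment from the top edge of $Z$ up to $B$, pushed slightly off $D_{B}$. It misses the interiors of all three discs.

In $O$ the linking number is zero, but $B$ is not null-homotopic in $S^{3}-A$. Indeed, $B$ misses $F$ and links the core of $Z$ once, and $\pi_{1}(S^{3}-F)$ injects into $\pi_{1}(S^{3}-A)$ because $F$ has minimal genus. In particular, neither $H$ nor $O$ is split.

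Removing an open neighborhood of $\tau$ from $(S^{3},L)$ leaves a two-string tangle in a ball $Q=D^{2}\times[0,1]$. The endpoints of the $A$-string lie in $D^{2}\times\{0\}$, and those of the $B$-string lie in $D^{2}\times\{1\}$. We call these two tangles and their mirror images {\em blocks}. Each disc above restricts to a disc in $Q$, bounded by a string and a segment in an end disc.

The exterior of the tangle in a block has free fundamental group. For $H$ the tangle is a clasp, whose group is freely generated by meridians $x,y$ of its two strings. For $O$, move $\tau$ back into $D_{B}$. Then $D_{B}$ meets the exterior of $L\cup\tau$ in an annulus. Cutting along this annulus gives the exterior of a clasp, in which the two copies of the annulus are meridional annuli of the two strings. So the group is $\langle x,y,t\mid txt^{-1}=y^{\pm1}\rangle$, which is free.

Given blocks $Q_{1},\ldots,Q_{m}$, take a ball $Q_{0}$ with $2m$ disjoint end discs along its equator. Let $R$ be a disc in the equatorial plane which meets $\partial Q_{0}$ in $2m$ segments, one inside each end disc. The rest of $\partial R$ is a trivial $2m$-string tangle. Attach each $Q_{i}$ as a 1-handle along two adjacent end discs, matching the segments and the orientations of the strings. We obtain a knot $K$ in a handlebody $W$ of genus $m$. If we choose one of the above discs for each string of each block, their union with $R$ is a compressing disc of $K$ in $W$. Its type is the sum of their types.

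When $m=1$, we embed the solid torus $W$ in $S^{3}$, with any framing, as a neighborhood of the $(2,7)$-torus knot, which has genus three. We write $K_{H}$ and $K_{O}$ for the knots obtained from $H$ and $O$. The first is a twisted double. The second is a variant of the example in \cite[Theorem 3.2]{gw}, and the covering argument below follows the one given there.

\begin{proposition}
\label{prop:blocks}
The only minimal type of a compressing disc of $K_{H}$ is $(2,0)$. The minimal types for $K_{O}$ are $(3,1)$ and $(2,4)$. All of them are realized in $W$ by the discs just constructed.
\end{proposition}

\begin{proof}
The pair $D_{A},D_{B}$ gives the type $(2,0)$ for $K_{H}$. The pairs $D_{+},D_{B}$ and $D_{-},D_{B}$ give the types $(3,1)$ and $(2,4)$ for $K_{O}$.

The interior of the universal cover of $W$ is $\R^{3}$, and the knot lifts to a chain of knots $C_{j}$ $(j\in\Z)$. Each $C_{j}$ is made of an $A$-string and a $B$-string in consecutive copies of the block. We number them so that $C_{j}\cup C_{j+1}$ is the link $A\cup B$, with a local copy of the knot $A$ tied in the second component. In particular, $C_{0}$ is not null-homotopic in the complement of $C_{-1}$. So the knot lies in no ball in $W$, and Proposition \ref{prop:confine} applies with $g=3$.

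Since $(3,3)$ is at least $(2,0)$ and at least $(3,1)$, it remains to consider a compressing disc in $W$. Lift it to a disc $D$ bounded by $C_{0}$. The holes correspond, with their signs, to the intersections of the interior of $D$ with the $C_{j}$.

For $K_{H}$ we have $\mathrm{lk}(C_{0},C_{\pm1})=1$, so there are at least two positive holes.

For $K_{O}$ we have $\mathrm{lk}(C_{0},C_{\pm1})=0$. The disc $D$ must meet $C_{-1}$, so it has holes of both signs on $C_{-1}$.

Assume first that $D$ misses $C_{1}$, and pass to the infinite cyclic cover of the complement of $C_{1}$. The disc made from $D_{+}$ and $D_{B}$ also misses $C_{1}$, so it lifts to this cover. Its lifts show that the lifts of $C_{0}$ are null-homologous, and that consecutive ones have linking number $+1$. Hence a lift of $D$ has a positive intersection with each of the two neighbors of its boundary. Thus $D$ has at least two positive holes on $C_{0}$, and its type is at least $(3,1)$.

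Assume next that $D$ meets $C_{1}$. Then it has holes of both signs on $C_{1}$ as well. If it has a positive hole on $C_{0}$, its type is at least $(3,1)$. Otherwise all its holes on $C_{0}$ are negative. There are at least two of them, because $C_{0}$ is a figure-eight knot and a compressing disc of a non-trivial knot has at least two holes (\cite{pa}, \cite[Section 1]{gw}). So the type is at least $(2,4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Take $m\geq2$ blocks, and let $K_{1},\ldots,K_{m}$ be the corresponding knots of Proposition \ref{prop:blocks} or their mirror images. The handlebody $W$ built from all $m$ blocks is a boundary connected sum of the $m$ solid tori. Placing these knotted solid tori in disjoint balls, we embed $W$ in $S^{3}$ so that $K=K_{1}\#\cdots\#K_{m}$. By \cite[Lemma 1.9]{gw},
\begin{equation}
\label{eqn:sum}
n_{K}(k)=\min_{k_{1}+\cdots+k_{m}=k}\bigl(n_{K_{1}}(k_{1})+\cdots+n_{K_{m}}(k_{m})\bigr).
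\end{equation}
By Proposition \ref{prop:blocks}, every value of $n_{K}$ is therefore attained by a disc in $W$, namely one of the discs constructed above with some holes added near $K$.

Let $Y$ be the exterior of $K$ in $W$. We check that the essential tori in the exterior of $K$ cannot be found in $Y$.

\begin{claim}
The manifold $Y$ is irreducible, $\partial W$ is incompressible in $Y$, and every incompressible torus in $Y$ is parallel to $\partial N(K)$.
\end{claim}

\begin{proof}[Proof of Claim]
The end discs meet $Y$ in $2m$ pairs of pants. Their union $P$ cuts $Y$ into the tangle exteriors $Y_{i}\subset Q_{i}$ $(0\leq i\leq m)$. Each $Y_{i}$ is irreducible and has free fundamental group.

An essential simple closed curve in $P$ is either a meridian of $K$ or an {\em outer} curve, parallel to the boundary of an end disc. A meridian represents a primitive homology class in both adjacent $Y_{i}$. If $e_{j}$ $(j\in\Z/2m)$ is the basis of $H_{1}(Y_{0})$ given by the meridians of the strings, the outer curves represent the classes $\pm(e_{j}-e_{j+1})$. An outer curve bounds no disc in $Y_{i}$ for $i\geq1$, since such a disc would split the link $H$ or $O$. Hence $P$ is incompressible and $Y$ is irreducible.

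Suppose that an embedded disc $\Delta\subset Y$ compresses $\partial W$, and choose it to meet $P$ minimally. Then $\Delta\cap P$ consists of arcs, each separating the two endpoints of strings in an end disc. An outermost arc on $\Delta$ cuts off a disc in some $Q_{i}$ which misses the tangle, and whose boundary has an odd number of endpoints on each side in $\partial Q_{i}$. This is impossible. So $\Delta$ misses $P$, and separates the end discs of some $Q_{i}$ into two non-empty sets. For $i=0$ this cannot happen, since the strings join the end discs in a cycle. For $i\geq1$ it would split the link. Thus $\partial W$ is incompressible.

Let $T\subset Y$ be an incompressible torus meeting $P$ minimally. Since the groups $\pi_{1}(Y_{i})$ are free, $T$ does meet $P$, and is cut by it into incompressible annuli. The curves of $T\cap P$ are parallel on $T$. By their linking numbers with $K$, they are all meridians or all outer curves.

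Suppose that the boundary curves of one of these annuli $\Lambda\subset Y_{i}$ are primitive in $H_{1}(Y_{i})$ and cobound an annulus $\Lambda'\subset\partial Y_{i}$. Then $\Lambda$ is parallel to $\Lambda'$. Indeed, the torus $\Lambda\cup\Lambda'$, pushed into $Y_{i}$, is compressible and lies in no ball. So it bounds a solid torus, around which $\Lambda$ winds once by primitivity.

If the curves are outer, take an annulus $\Lambda$ in $Y_{0}$. As $2m\geq4$, the classes $\pm(e_{j}-e_{j+1})$ of different end discs are different. So both boundary curves of $\Lambda$ lie in one end disc, and $\Lambda$ is parallel into $P$. This contradicts minimality.

Hence the curves are meridians. By homology, the two boundary curves of each annulus go around the same string. By minimality they lie at different ends of it, so the annulus is parallel to the tube around that string. The innermost annuli around the strings fit together to form a torus parallel to $\partial N(K)$. Since $T$ is connected, this torus is $T$.
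\end{proof}

Now we change the embedding of $W$. Its exterior $E$ is the exterior of an $m$-string tangle $t$ in the ball $Q'=S^{3}-\mathrm{Int}\,Q_{0}$, formed by the cores of the 1-handles. We use the following case of Kawauchi's theorem on almost identical imitations \cite[Theorem 1.1]{ka}.

\begin{quote}
Let $t$ be a tangle with at least two strings in a ball $Q'$, with exterior $E$. There are tangles $t^{*}\subset Q'$ whose exteriors $E^{*}$ are hyperbolic with totally geodesic boundary and have arbitrarily large volume, together with maps $(Q',t^{*})\rightarrow(Q',t)$ which send $E^{*}$ to $E$ and restrict to orientation-preserving diffeomorphisms on $\partial Q'$ and between tubular neighborhoods of the tangles.
\end{quote}

Extending such a map over $Q_{0}$, we get a handlebody $W^{*}\subset S^{3}$ with exterior $E^{*}$, and a map $f:S^{3}\rightarrow S^{3}$ which sends $E^{*}$ to $E$ and $W^{*}$ diffeomorphically to $W$. Put $K^{*}=f^{-1}(K)$.

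Composition with $f$ takes a compressing disc of $K^{*}$ to a compressing disc of $K$ of the same type, so $n_{K}\leq n_{K^{*}}$. Conversely, the discs in $W$ which attain $n_{K}$ can be transported to $W^{*}$. Therefore
\[ n_{K^{*}}=n_{K}. \]
Composing Seifert surfaces with $f$ shows in the same way that $f$ preserves linking numbers of curves in $W^{*}$. Since $K$ bounds a Seifert surface in $W$, the knots $K$ and $K^{*}$ have a common Seifert matrix, and so have the same signature.

The exterior of $K^{*}$ is $Y\cup E^{*}$. Both parts are irreducible, and their common boundary $\partial W^{*}$ is incompressible in both. The manifold $E^{*}$ contains no incompressible torus and no essential annulus. So every incompressible torus in the exterior of $K^{*}$ can be isotoped into $Y$, and by the Claim it is peripheral. The exterior contains a closed incompressible surface of genus $m\geq2$, so $K^{*}$ is neither trivial nor a torus knot. By Thurston's theorem \cite{th}, $K^{*}$ is hyperbolic.

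A hyperbolic knot exterior contains only finitely many closed incompressible surfaces of genus $m$ up to isotopy, by a theorem of Haken (see \cite{oe}). Since the volume of $E^{*}$ is unbounded, we obtain infinitely many hyperbolic knots $K^{*}$ with the framing function and the signature of $K$.

It remains to choose the blocks. By (\ref{eqn:sum}), the pair $(a(K),b(K))$ is the sum of the corresponding pairs of the $K_{i}$. By Proposition \ref{prop:blocks}, the knots $K_{H}$, $K_{O}$ and their mirror images $\overline{K}_{H}$, $\overline{K}_{O}$ contribute
\[ (0,2),\quad(1,2),\quad(2,0),\quad(2,1) \]
respectively. Given $a,b\geq2$, take one copy of $K_{O}$ if $a$ is odd, and one copy of $\overline{K}_{O}$ if $b$ is odd. What remains of $(a,b)$ is a pair of non-negative even integers, which we supply with copies of $K_{H}$ and $\overline{K}_{H}$. As $a+b\geq4$, at least two blocks are used. This proves (i). The example stated after the theorem comes from $\overline{K}_{O}\#K_{H}$.

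For (ii), start from a choice with $b-a=\nu$. The twisted double $K_{H}$ has Seifert matrix $\left(\begin{smallmatrix}-1&1\\0&s\end{smallmatrix}\right)$, where $s$ takes every integer value as the framing of the solid torus varies. Its signature is $-2$ for $s<0$ and $0$ for $s\geq0$. So adding one $K_{H}$ and one $\overline{K}_{H}$, with suitable framings, changes the signature by $2$ or by $-2$ as we please, and does not change $b-a$. Repeating this, we reach the signature $\sigma$.
\end{proof}

The same proof gives hyperbolic knots with $(a,b)=(0,2j)$ and $(1,2j)$ for every $j\geq2$. It does not reach the pairs with $a\leq1$ and $b$ odd. We leave the smallest of these as a question.

\begin{question}
Is there a knot $K$ with $a(K)=0$ and $b(K)=1$?
\end{question}

\end{document}
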